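\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\ve}{\varepsilon}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\RY}{\mathcal{R}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\y}{\underline{y}}
\newcommand{\act}{\triangleright}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Lowest weight vectors and semi-cyclic invariants]{Lowest weight vectors, Markov traces and the semi-cyclic invariants of $G$-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Patureau-Mirand proved that the semi-cyclic modules of quantum $\slt$ at a root of unity carry a holonomy braiding and a Markov trace, and hence give invariants of links with a reducible $SL_2(\C)$-representation. We give a short elementary proof of their theorem. The braiding is determined by its values on lowest weight vectors, and the cyclicity of the trace comes from one computation on an $r$-dimensional module. No universal $R$-matrix, divided power, completion or existence theorem for modified traces is used. The braiding is visibly triangular, so the proof also shows that the invariants equal those of Akutsu, Deguchi and Ohtsuki.
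\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Reshetikhin and Turaev \cite{RT} obtained link invariants from the braiding on representations of a quantum group. At a root of unity, the modules of the non-restricted quantum group are not braided. Kashaev and Reshetikhin \cite{KR} found a substitute, the holonomy braiding, in which both modules change at a crossing. It leads to invariants of tangles with a flat connection on the complement.

In \cite{GP}, Geer and Patureau-Mirand adapted this idea to the semi-cyclic modules of $U_\xi(\slt)$. Their main result \cite[Theorem 6.11 and Corollary 6.12]{GP} says that these modules form a \emph{trace coloring system}, and so define invariants of $G$-links, where $G$ is the Borel subgroup of $SL_2(\C)$. Their proof has three substantial ingredients. First, the braiding is extracted from the $h$-adic universal $R$-matrix, through an integral form with divided powers, a completion of it, and a braided category of profinite modules. Second, the trace comes from the theory of ambidextrous objects \cite{GKP,GPV}, applied to the small quantum group. Third, invariance is deduced from a Markov theorem for $G$-links.

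In this paper we prove the same result, for the same braiding, trace and twists, without these ingredients. A tensor product $A\otimes B$ is generated by $A\otimes v_0$, where $v_0$ is the lowest weight vector of $B$. On this subspace the braiding is a diagonal operator followed by the flip. We take this as the definition, and the braid relation follows at once. We write the trace down and prove that it is cyclic by letting $F^{r-1}E^{r-1}$ act on linear maps. Finally, triangularity reduces invariance to the classical Markov theorem. Apart from the definition of the quantum group and the $q$-binomial formula, we quote only the theorems of Artin, Alexander and Markov on closed braids.

The later treatment of semi-cyclic modules by Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR} builds on \cite{GP}. For the larger family of cyclic modules, \cite{BGPR} gives invariants up to a root of unity. McPhail-Snyder and Reshetikhin \cite{MR,McP} removed that ambiguity by means of quantum dilogarithms. Our argument needs a lowest weight vector and does not apply to cyclic modules.

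It was conjectured in \cite{GP} that the semi-cyclic invariants equal the ADO invariants of \cite{ADO}. This equality comes out of our proof, but we claim no priority for it. McPhail-Snyder \cite[Section 7.2]{McP} shows that his invariants reduce to the ADO invariants at reducible representations. Druivenga, Frohman and Kumar \cite{DFK} had earlier proved an analogue for knots and semi-cyclic modules with $K^r=1$.

Section \ref{S:outline} summarizes the argument. Sections \ref{S:links} and \ref{S:markov} contain the definitions and the topology. Section \ref{S:trace} gives a criterion for the cyclicity of a trace, and Section \ref{S:semi} proves the theorem.

\subsection{Acknowledgments}
The definitions, and the formulas for the map $\RY$, the trace and the twists, are those of \cite{GP}. The change of variables in Proposition \ref{P:color} goes back to \cite{KR}. Recognizing a braiding by its values on extremal weight vectors is a familiar technique at generic $q$; see for example \cite{Ti}. G\'omez and Sierra \cite{GS} constructed intertwiners for certain pairs of semi-cyclic modules without a universal $R$-matrix. Section \ref{S:trace} adapts Higman's averaging argument \cite{Hi}, with $F^{r-1}E^{r-1}$ in the role of a cointegral. The relation between modified traces and integrals is developed in \cite{BBG,Ha}. Proposition \ref{P:triangular} is close in spirit to a degree count credited to Kerler in \cite{DFK}.

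\section{Outline of the proof}\label{S:outline}

A semi-cyclic module has a basis $v_j=E^jv_0$, $0\le j<r$, with $Fv_0=0$, and $E^r$ acts on it by a scalar $\ve$. Let $A$ and $B$ be two such modules, and let $b$ be the lowest weight of $B$. The diagonal operator $D_b=\xi^{bH/2}$ is naturally a map from $A$ to a module $A'$ in which $\ve$ has been rescaled. Choose $B'$, with lowest weight $b$, so that $E^r$ acts by the same scalar on $A\otimes B$ and on $B'\otimes A'$. The braiding is then
$$C:A\otimes B\to B'\otimes A',\qquad E^j(w\otimes v_0)\mapsto E^j(v_0\otimes D_bw).$$
The braid relation, both twists and the triangularity of $C$ are read off from this formula.

For the trace, we show that a multiple $\Lambda$ of $F^{r-1}E^{r-1}$ sends each diagonal operator on $A$ to a scalar proportional to its quantum trace. It follows that the modified trace of $\Lambda\act\Phi$ is the ordinary quantum trace of $\Phi$, and the latter is cyclic.

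\section{$G$-links and colored braids}\label{S:links}

\subsection{$G$-links}
Let $\overline G$ be the group of invertible upper triangular complex $2\times2$ matrices, and let $G=\overline G\cap SL_2(\C)$. Let $G^*$ be the group of matrices $y=(\kappa,\ve)$, and $\psi:G^*\to G$ the bijection, given by
$$(\kappa,\ve)=\begin{pmatrix}1&\ve\\0&\kappa\end{pmatrix},\qquad
\psi(y)=\begin{pmatrix}\kappa&0\\0&1\end{pmatrix}y^{-1}
=\begin{pmatrix}\kappa&-\ve\\0&\kappa^{-1}\end{pmatrix}.$$
Thus $(\kappa_1,\ve_1)(\kappa_2,\ve_2)=(\kappa_1\kappa_2,\ve_2+\ve_1\kappa_2)$. Put $\Y^*=\{(\kappa,\ve)\in G^*:\kappa\ne\pm1\}$ and $\Y=\psi(\Y^*)$.

A \emph{$\Y$-admissible $G$-link} is a framed oriented link $L\subset S^3$ with a homomorphism $\rho:\pi_1(S^3\setminus L)\to G$ that sends meridians into $\Y$. The upper left entry is a character of $G$. So it takes a single value on the meridians of each component, which we call the \emph{eigenvalue} of that component.

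\subsection{Colored braids}
For $x=(\kappa_1,\ve_1)$ and $y=(\kappa_2,\ve_2)$ in $\Y^*$, put $\RY(x,y)=(x',y')$, where
\begin{equation}\label{E:R}
x'=\Big(\kappa_1,\frac{\ve_1}{\kappa_2}\Big),\qquad
y'=\Big(\kappa_2,\frac{\ve_2+(\kappa_2-\kappa_2^{-1})\ve_1}{\kappa_1}\Big).
\end{equation}
Multiplying matrices gives
\begin{equation}\label{E:Rprop}
y'x'=xy,\qquad \psi(y')=x\psi(y)x^{-1},\qquad \psi(xy)=\psi(x)\,x\psi(y)x^{-1}.
\end{equation}
With $\sh(\kappa,\ve)=(\kappa,\ve/\kappa)$, we also have $\RY(y,\sh(y))=(\sh(y),y)$.

Let the generator $\sigma_i$ of the braid group on $n$ strands act on $(\Y^*)^n$ by replacing the entries $(x,y)$ in positions $i,i+1$ with $(y',x')$. A \emph{coloring} of a braid $\sigma$ is a tuple $\y=(y_1,\dots,y_n)$ fixed by $\sigma$.

\begin{prop}\label{P:color}
This rule defines an action of the braid group. The colorings of $\sigma$ correspond bijectively to the $\Y$-admissible representations on its closure. If $y_i=(\kappa_i,\ve_i)$, then $\kappa_i$ is the eigenvalue of the component containing the $i$th strand.
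\end{prop}

\begin{proof}
Put $p_i=y_1\cdots y_i$ and $m_i=p_{i-1}\psi(y_i)p_{i-1}^{-1}$. The map $\y\mapsto(m_1,\dots,m_n)$ is a bijection $(\Y^*)^n\to\Y^n$, since the $y_i$ can be recovered one after another. The upper left entry of $m_i$ is $\kappa_i$. By \eqref{E:Rprop} we have $m_1\cdots m_i=\psi(p_i)$. Also by \eqref{E:Rprop}, $\sigma_i$ fixes $p_k$ for $k\ne i$ and replaces $m_i$ with $m_{i+1}$. Hence it acts by
$$(m_i,m_{i+1})\mapsto(m_{i+1},\,m_{i+1}^{-1}m_im_{i+1}).$$
This is Artin's action of the braid group. By Artin's presentation of the link group \cite[Chapter 2]{Bi}, evaluation on the standard meridians of the $n$ strands identifies representations on the closure of $\sigma$ with tuples fixed by $\sigma$.
\end{proof}

\section{Markov traces}\label{S:markov}

Let $I$ be a set, and let $A^\lambda_y$, for $\lambda\in I$ and $y\in\Y^*$, be objects of a $\C$-linear tensor category. A \emph{holonomy braiding} is a family of isomorphisms
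$$C^{\lambda,\mu}_{x,y}:A^\lambda_x\otimes A^\mu_y\to A^\mu_{y'}\otimes A^\lambda_{x'},\qquad (x',y')=\RY(x,y),$$
such that $C_1C_2C_1=C_2C_1C_2$ on every triple product. Here $C_1=C\otimes\Id$ and $C_2=\Id\otimes C$, and the indices of each $C$ are determined by its source.

A \emph{$G^*$-Markov trace} consists of linear forms $\mt_V:\End(V)\to\C$, one for each product $V$ of $n\ge1$ objects of the family, and of twists $\theta^\lambda_y\in\C^*$, subject to three conditions.
\begin{enumerate}
\item[(M1)] $\mt_W(fh)=\mt_V(hf)$ for all morphisms $f:V\to W$ and $h:W\to V$ between products of $n$ objects.
\item[(M2)] If the last factor of $V$ is $A^\lambda_y$ and $h\in\End(V)$, then
$$\mt_{V\otimes A^\lambda_{\sh(y)}}\Big(\big(\Id\otimes(C^{\lambda,\lambda}_{y,\sh(y)})^{\pm1}\big)(h\otimes\Id)\Big)=(\theta^\lambda_y)^{\pm1}\mt_V(h).$$
\item[(M3)] For fixed $\lambda$, the twist $\theta^\lambda_y$ depends only on the $\overline G$-conjugacy class of $\psi(y)$.
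\end{enumerate}
A \emph{trace coloring system} is a holonomy braiding together with a $G^*$-Markov trace.

Let $(\sigma,\y)$ be a colored braid, and label the components of its closure by elements of $I$. Composing the maps $C^{\pm1}$ along $\sigma$ gives an endomorphism $f_{(\sigma,\y)}$ of $A^{\lambda_1}_{y_1}\otimes\dots\otimes A^{\lambda_n}_{y_n}$. Let $\y^0$ be the tuple obtained from $\y$ by setting every $\ve_i$ equal to $0$. By \eqref{E:R}, it is again a coloring of $\sigma$. Closures of braids carry the blackboard framing.

We use the theorems of Alexander and Markov for links with labeled components \cite{Bi,Mu}. Every labeled oriented link is the closure of a labeled braid. Two labeled braids with isotopic unframed closures are related by conjugations and by moves $\sigma\leftrightarrow\sigma_n^{\pm1}\sigma$, where $\sigma$ has $n$ strands and the new strand has the label of the $n$th.

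\begin{prop}\label{P:inv}
In any trace coloring system, $\mt(f_{(\sigma,\y^0)})$ depends only on the $I$-labeled $G$-link represented by $(\sigma,\y)$. Every $\Y$-admissible $G$-link is represented by a colored braid.
\end{prop}

\begin{proof}
Label the $k$th component by the pair consisting of its element of $I$ and its eigenvalue. By Proposition \ref{P:color}, these labels determine $\y^0$. They also determine a twist $\theta_k$ for each component. Let $w_k$ be the framing of that component.

Braids simply permute colors with $\ve=0$, and $\sh$ fixes such colors. So conjugation preserves $\mt(f_{(\sigma,\y^0)})$ by (M1). By (M2), a stabilization on the $k$th component multiplies it by $\theta_k^{\pm1}$, while adding $\pm1$ to $w_k$. Hence $\mt(f_{(\sigma,\y^0)})\prod_k\theta_k^{-w_k}$ is an invariant of the unframed labeled link. This gives the first claim. The second follows from Proposition \ref{P:color}, since conjugations and stabilizations realize any framing.
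\end{proof}

\section{Modified traces by averaging}\label{S:trace}

Let $U$ be a complex Hopf algebra with counit $\eta$ and antipode $S$. Let $g$ be a group-like element with $S^2(u)=gug^{-1}$ for all $u$. All modules are finite dimensional. The algebra acts on linear maps between modules by
$$u\act\phi=\sum u_{(1)}\,\phi\,S(u_{(2)}).$$
The module maps are the invariants of this action, and $u\act(f\phi h)=f(u\act\phi)h$ when $f$ and $h$ are module maps.

Define the quantum trace, and the partial trace $\ptr_X:\End_\C(V\otimes X)\to\End_\C(V)$, by
$$\qtr(\chi)=\tr(g\chi),\qquad \ptr_X(\phi\otimes\chi)=\qtr(\chi)\,\phi.$$
We have $u\act\Id=\eta(u)\Id$ and $\qtr(u\act\chi)=\sum\tr\big(S(u_{(2)})S^2(u_{(1)})g\chi\big)=\eta(u)\qtr(\chi)$. Since $u\act(\phi\otimes\chi)=\sum u_{(1)}\phi S(u_{(3)})\otimes(u_{(2)}\act\chi)$, it follows that
\begin{equation}\label{E:equiv}
u\act(\phi\otimes\Id_X)=(u\act\phi)\otimes\Id_X,\qquad
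\ptr_X(u\act\Phi)=u\act\ptr_X(\Phi).
\end{equation}
In particular, $\ptr_X$ sends module maps to module maps, and maps commuting with $g$ to maps commuting with $g$.

\begin{prop}\label{P:trace}
Let $\Lambda\in U$. Let $\mathcal A$ be a family of non-zero modules $A$, with numbers $\md(A)\in\C^*$, such that
\begin{equation}\label{E:Lambda}
\Lambda\act\phi=\frac{\qtr(\phi)}{\md(A)}\,\Id_A
\quad\text{for all $\phi\in\End_\C(A)$ commuting with $g$.}
\end{equation}
For $V=A\otimes X$, with $A\in\mathcal A$ and $X$ any module, and for $\Phi\in\End_\C(V)$, put
$$\mt_V(\Phi)=\frac{\md(A)}{\dim A}\,\tr\big((\Id_A\otimes g)\Phi\big).$$
Then $\mt_{V\otimes Z}=\mt_V\circ\ptr_Z$ for every module $Z$. Moreover, $\mt_W(fh)=\mt_V(hf)$ for all module maps $f:V\to W$ and $h:W\to V$ between modules of this form.
\end{prop}

\begin{proof}
The first claim holds because $g$ is group-like. For the second, write $W=B\otimes Z$ with $B\in\mathcal A$. If $\Phi\in\End_\C(W)$ commutes with $g$, then \eqref{E:equiv} and \eqref{E:Lambda} give
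$$\mt_W(\Lambda\act\Phi)=\mt_B(\Lambda\act\ptr_Z\Phi)=\qtr(\ptr_Z\Phi)=\qtr(\Phi).$$
On $V=A\otimes X$, let $P=\frac{\md(A)}{\dim A}\,g^{-1}\otimes\Id_X$. It commutes with $g$, and $\Lambda\act P=\Id_V$ by \eqref{E:equiv} and \eqref{E:Lambda}. Therefore
\[
\mt_W(fh)=\mt_W\big(\Lambda\act(fPh)\big)=\qtr(fPh)=\qtr(Phf)=\mt_V(hf).\qedhere
\]
\end{proof}

\section{The semi-cyclic modules of $U_\xi$}\label{S:semi}

After describing the modules, we treat the braiding, the trace and the twists in turn. We then assemble the theorem, and end with the example of a fourth root of unity.

\subsection{The modules}
Let $N\ge3$, put $\xi^x=e^{2i\pi x/N}$ for $x\in\C$, and let $r$ be the order of $\xi^2$. Write $\{x\}=\xi^x-\xi^{-x}$ and $[x]=\{x\}/\{1\}$. The Hopf algebra $U_\xi$ has generators $E,F,K^{\pm1}$, with $K$ group-like and
\begin{gather*}
KE=\xi^2EK,\qquad KF=\xi^{-2}FK,\qquad EF-FE=(K-K^{-1})/\{1\},\\
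\Delta E=1\otimes E+E\otimes K,\qquad \Delta F=K^{-1}\otimes F+F\otimes1,\\
S(E)=-EK^{-1},\qquad S(F)=-KF.
\end{gather*}
As $K^r$ is central, $S^2$ is conjugation by $g=K^{1-r}$. The $q$-binomial formula gives
\begin{equation}\label{E:powers}
\Delta(E^r)=1\otimes E^r+E^r\otimes K^r,\qquad \Delta(F^r)=K^{-r}\otimes F^r+F^r\otimes1.
\end{equation}
Let $\mathcal D$ be the category of finite dimensional modules on which $K$ and $E^r$ are diagonalizable.

Let $a,\ve\in\C$ with $\xi^{ra}\ne\pm1$. The \emph{semi-cyclic module} $A(a,\ve)$ has basis $v_0,\dots,v_{r-1}$ and action
$$Kv_j=\xi^{a+2j}v_j,\qquad Fv_j=-[j][a+j-1]\,v_{j-1},\qquad
Ev_j=\begin{cases}v_{j+1}&j<r-1,\\ \ve v_0&j=r-1.\end{cases}$$
The relations hold because $[j+1][a+j]-[j][a+j-1]=[a+2j]$ and $[0]=[r]=0$. We call $a$ the \emph{lowest weight}, and regard it as part of the data. We call $(\xi^{ra},\ve)\in\Y^*$ the \emph{degree}. It records the scalars by which $K^r$ and $E^r$ act. By \eqref{E:powers}, these scalars on a tensor product are given by the product of the degrees in $G^*$.

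The eigenvalues of $K$ on $A(a,\ve)$ are distinct, and $Fv_j\ne0$ for $j>0$ because $\xi^{2ra}\neq1$. Hence \emph{a linear endomorphism of $A(a,\ve)$ commuting with $K$ and $F$ is a scalar}.

For $c\in\C$ define a linear isomorphism
$$D_c:A(a,\ve)\to A(a,\xi^{-rc}\ve),\qquad D_cv_j=\xi^{c(a+2j)/2}v_j.$$
The target is chosen so that the second of the following relations holds on $v_{r-1}$ as well as on the other basis vectors:
\begin{equation}\label{E:D}
D_cK=KD_c,\qquad D_cE=\xi^cED_c,\qquad D_cF=\xi^{-c}FD_c.
\end{equation}
On a tensor product, $D_c$ means $D_c\otimes\dots\otimes D_c$, and \eqref{E:D} still holds.

\subsection{The holonomy braiding}
Let $B$ be a semi-cyclic module, $X$ any module, and $w\in X$. Induction on $j$ gives, for $0\le j<r$,
\begin{equation}\label{E:tri}
\begin{aligned}
E^j(w\otimes v_0)&\in w\otimes v_j+\textstyle\sum_{i<j}X\otimes v_i&&\text{in }X\otimes B,\\
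E^j(v_0\otimes w)&\in v_j\otimes K^jw+\textstyle\sum_{i<j}v_i\otimes X&&\text{in }B\otimes X.
\end{aligned}
\end{equation}
So as $w$ runs through a basis of $X$ and $0\le j<r$, the left-hand sides form bases of $X\otimes B$ and $B\otimes X$.

Let $A$ and $B$ be semi-cyclic modules with lowest weights $a,b$ and degrees $x,y$. Let $A'$ and $B'$ have the same lowest weights and the degrees $x',y'$ of \eqref{E:R}. Then $D_b$ maps $A$ to $A'$.

\begin{prop}\label{P:braiding}
There is a unique module map $C:A\otimes B\to B'\otimes A'$ with
\begin{equation}\label{E:C}
C(w\otimes v_0)=v_0\otimes D_bw\qquad\text{for all }w\in A.
\end{equation}
These maps are invertible and satisfy $C_1C_2C_1=C_2C_1C_2$.
\end{prop}

\begin{proof}
We are forced to set
\begin{equation}\label{E:Cfull}
C\big(E^j(w\otimes v_0)\big)=E^j(v_0\otimes D_bw),\qquad 0\le j<r.
\end{equation}
By \eqref{E:tri}, this defines a linear bijection. Since $xy=y'x'$, the element $E^r$ acts by the same scalar on the source and the target. Thus \eqref{E:Cfull} also holds for $j=r$, and $C$ commutes with $E$. It preserves the eigenvalues of $K$, so it commutes with $K$, and hence with $EF-FE$. Therefore $CF-FC$ commutes with $E$. It vanishes on $A\otimes v_0$, because
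$$CF(w\otimes v_0)=v_0\otimes D_bFw=\xi^{-b}v_0\otimes FD_bw=FC(w\otimes v_0).$$
So it vanishes everywhere, and $C$ is a module map.

Next we show that $CD_c=D_cC$ on $A\otimes B$. The two sides have the same target, as \eqref{E:R} is linear in $(\ve_1,\ve_2)$. Both are maps $T$ with $TE=\xi^cET$, and both send $w\otimes v_0$ to $\xi^{bc/2}v_0\otimes D_{b+c}w$. So they are equal.

Finally, consider a triple product whose third factor has lowest weight $c$. The two sides of the braid relation are module maps with the same target, by Proposition \ref{P:color}. For $w\in A\otimes B$, applying \eqref{E:C} twice gives $C_1C_2(w\otimes v_0)=v_0\otimes D_cw$. Hence
$$C_1C_2C_1(w\otimes v_0)=v_0\otimes D_cCw=v_0\otimes CD_cw=C_2C_1C_2(w\otimes v_0).$$
By \eqref{E:tri}, the vectors $w\otimes v_0$ generate the triple product.
\end{proof}

\subsection{The trace}
For $A=A(a,\ve)$ put
$$\alpha=a+r-1,\qquad \md(A)=\frac{r\{\alpha\}}{\{r\alpha\}}.$$
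This number is defined and non-zero, since $\xi^{2r\alpha}=\xi^{2ra}\ne1$.

\begin{prop}\label{P:Lambda}
There is a scalar multiple $\Lambda$ of $F^{r-1}E^{r-1}$ for which \eqref{E:Lambda} holds on every semi-cyclic module.
\end{prop}

\begin{proof}
On $\End_\C(A)$ the generators act by
$$E\act\phi=(E\phi-\phi E)K^{-1},\qquad F\act\phi=F\phi-K^{-1}\phi KF.$$
The maps commuting with $g$ are the diagonal ones, and they are spanned by $K^m$, $0\le m<r$. We have
$$E\act(E^jK^m)=(1-\xi^{2m})E^{j+1}K^{m-1}.$$
So $E^{r-1}\act K^m$ vanishes for $m<r-1$. For $m=r-1$ it equals $\prod_{k=1}^{r-1}(1-\xi^{2k})E^{r-1}=rE^{r-1}$. Likewise $\qtr(K^m)=\tr(K^{m+1-r})$ is $0$ for $m<r-1$ and $r$ for $m=r-1$. Thus
$$E^{r-1}\act\phi=\qtr(\phi)\,E^{r-1}\qquad\text{for every diagonal }\phi.$$

The map $\chi=F^{r-1}\act E^{r-1}$ commutes with $K$. By \eqref{E:powers}, $F^r$ acts by zero on $\End_\C(A)$, so $F\chi-\chi F=F\act\chi=0$. Hence $\chi$ is a scalar. Since $(F\act\phi)v_0=F\phi v_0$ for every $\phi$, we have $\chi v_0=F^{r-1}E^{r-1}v_0$. The scalar is therefore $\prod_{j=1}^{r-1}\big(-[j][a+j-1]\big)$. Up to a non-zero factor depending only on $\xi$, this is
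$$\prod_{k=1}^{r-1}\{\alpha-k\}=\prod_{k=1}^{r-1}\xi^{-\alpha-k}(\xi^{2\alpha}-\xi^{2k})
=\xi^{-r(r-1)/2}\,\frac{\{r\alpha\}}{\{\alpha\}}.$$
So $\chi=\gamma\,\md(A)^{-1}\Id_A$ with $\gamma\ne0$ independent of $A$. Take $\Lambda=\gamma^{-1}F^{r-1}E^{r-1}$.
\end{proof}

Proposition \ref{P:trace} now applies to the forms
\begin{equation}\label{E:t}
\mt_{A\otimes X}(f)=\frac{\{\alpha\}}{\{r\alpha\}}\,\tr\big((\Id_A\otimes K^{1-r})f\big).
\end{equation}

\subsection{The twists}
Suppose that $A$ and $B$ have the same lowest weight $a$, and degrees $y$ and $\sh(y)$. Then $B'=A$ and $A'=B$, so $C$ is an automorphism of $A\otimes B$.

\begin{prop}\label{P:twist}
We have $\ptr_B(C^{\pm1})=\theta^{\pm1}\Id_A$, where
$$\theta=\xi^{a(a+2r-2)/2}=\xi^{(\alpha^2-(r-1)^2)/2}.$$
\end{prop}

\begin{proof}
Both partial traces are module maps, hence scalars. If $(v_j^*)$ is the dual basis, then
$$\ptr_B(f)\,w=\sum_j(\Id\otimes v_j^*K^{1-r})\,f(w\otimes v_j).$$
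By \eqref{E:C}, $C^{-1}(v_0\otimes v_j)=D_a^{-1}v_j\otimes v_0$. So for $f=C^{-1}$ and $w=v_0$ only $j=0$ contributes, and
$$\ptr_B(C^{-1})\,v_0=\xi^{(1-r)a}D_a^{-1}v_0=\theta^{-1}v_0.$$

For $C$ we use the covector $\ell=v_{r-1}^*$ and the identity
$$(\ell\otimes\Id)\,C=K^{r-1}D_a\,(\Id\otimes\ell).$$
It holds because, by \eqref{E:tri} and \eqref{E:Cfull}, both sides send $E^j(w\otimes v_0)$ to $0$ for $j<r-1$ and to $K^{r-1}D_aw$ for $j=r-1$. Hence
\[
\ell\big(\ptr_B(C)\,w\big)=\sum_j\ell(v_j)\,v_j^*(D_aw)=\ell(D_aw)=\theta\,\ell(w).\qedhere
\]
\end{proof}

\subsection{The trace coloring system and its invariant}
Let $I$ be the set of all functions $\lambda:\C\setminus\{-1,0,1\}\to\C$ with $e^{\lambda(z)}=z$. For $\lambda\in I$ and $y=(\kappa,\ve)\in\Y^*$ put
$$\alpha=\frac{N}{2i\pi r}\,\lambda\big(\xi^{-r(r-1)}\kappa\big),\qquad A^\lambda_y=A(\alpha-r+1,\ve).$$
This module has degree $y$, because $\xi^{r(r-1)}=\pm1$.

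\begin{theo}[{\cite[Theorem 6.11]{GP}}]\label{T:main}
The modules $A^\lambda_y$, the maps $C$ of \eqref{E:C} and the forms $\mt$ of \eqref{E:t} are a trace coloring system in $\mathcal D$, with twists
$$\theta^\lambda_y=\xi^{(\alpha^2-(r-1)^2)/2}.$$
\end{theo}

\begin{proof}
The maps $C$ are a holonomy braiding by Proposition \ref{P:braiding}. Propositions \ref{P:trace} and \ref{P:Lambda} give (M1). By Proposition \ref{P:twist}, the partial trace of $(\Id\otimes C^{\pm1})(h\otimes\Id)$ over the last factor is $(\theta_y^\lambda)^{\pm1}h$. With the first claim of Proposition \ref{P:trace}, this gives (M2). Finally, $\theta^\lambda_y$ depends only on $\lambda$ and $\kappa$, which gives (M3).
\end{proof}

\begin{prop}\label{P:triangular}
For every $I$-labeled colored braid, $\mt(f_{(\sigma,\y)})=\mt(f_{(\sigma,\y^0)})$.
\end{prop}

\begin{proof}
Identify every product of $n$ semi-cyclic modules with $(\C^r)^{\otimes n}$, and give $v_{j_1}\otimes\dots\otimes v_{j_n}$ the height $j_1+\dots+j_n$. The operators that do not raise the height form an algebra of block triangular matrices. Taking the block diagonal part respects products and inverses.

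By \eqref{E:Cfull} we have $C=T'T^{-1}$, where
$$T(v_i\otimes v_j)=E^j(v_i\otimes v_0),\qquad T'(v_i\otimes v_j)=E^j(v_0\otimes D_bv_i).$$
The terms of $E$ containing a parameter $\ve$ lower the height, and the other terms raise it by one. So $T$ and $T'$ are block triangular, and their block diagonal parts are obtained by setting all the $\ve$ equal to $0$. The same then holds for $C^{\pm1}$. Hence $f_{(\sigma,\y)}$ is block triangular with block diagonal part $f_{(\sigma,\y^0)}$. The form \eqref{E:t} uses only diagonal entries, with coefficients independent of the $\ve$.
\end{proof}

Propositions \ref{P:inv} and \ref{P:triangular} together give the link invariant.

\begin{cor}[{cf.\ \cite[Corollary 6.12]{GP}}]\label{C:main}
Let $(L,\rho)$ be a $\Y$-admissible $G$-link with components labeled by $I$, represented by a colored braid $(\sigma,\y)$. Then $F'(L,\rho)=\mt(f_{(\sigma,\y)})$ is an invariant of the labeled $G$-link. It depends on $\rho$ only through the eigenvalues of the components.
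\end{cor}

\subsection{Comparison with earlier constructions}
The proof is complete. This subsection only checks that the objects above are the ones in the literature.

In \cite{GP} the semi-cyclic module is realized as $\exp(-t\mathsf f)A(a,0)$ for a suitable $t\in\C$, where $\mathsf f$ is an $r$th divided power of $F$. The element $\mathsf f$ commutes with $F$ and $K$. The commutator $[E,\mathsf f]$ is $F^{r-1}$ times a Laurent polynomial in $K$, so it kills $v_0,\dots,v_{r-2}$. Thus the vectors $\exp(-t\mathsf f)v_j$ correspond to our basis. When the second vector in the formula of \cite[Theorem 6.8]{GP} is $v_0$, only the term $n=0$ survives, and after the flip the formula becomes \eqref{E:C}. By uniqueness, the braiding of \cite{GP} is $C$. The trace of \cite{GP} is \eqref{E:t}, by \cite[Proposition 6.10]{GP}. So $F'$ is exactly the invariant defined there.

The framed ADO invariant \cite{ADO,GPT} uses the modules $A(a,0)$, with $Hv_j=(a+2j)v_j$. Their braiding is an operator $\xi^{H\otimes H/2}\sum_{n<r}c_nE^n\otimes F^n$, with $c_0=1$, followed by the flip. It satisfies \eqref{E:C}, so it too is $C$. The invariant is the modified dimension of the first strand times the scalar obtained by closing all the other strands. If the modified dimension is normalized to be $\md$, this is $\mt(f_{(\sigma,\y^0)})$. By Proposition \ref{P:triangular}, $F'(L,\rho)$ is therefore the ADO invariant of $L$, with each component colored by its number $\alpha$.

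\subsection{The braiding for $N=4$}
Here $r=2$. Let $A=A(a,\ve_1)$ and $B=A(b,\ve_2)$, and write $p=\xi^a$, $q=\xi^b$ and $v_{ij}=v_i\otimes v_j$. Formula \eqref{E:Cfull} with $j=0$, and then with $j=1$, shows that $\xi^{-ab/2}C$ is the map
\begin{align*}
v_{00}&\mapsto v_{00},& v_{01}&\mapsto p\,v_{10}+(1-q^2)\,v_{01},\\
v_{10}&\mapsto q\,v_{01},& v_{11}&\mapsto-pq\,v_{11}+\ve_1(q^{-1}-q)\,v_{00}.
\end{align*}
The only entry containing a parameter $\ve$ lowers the height by two, so it never contributes to the trace of a braid.

\begin{thebibliography}{BGPR}

\bibitem[ADO]{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki, \emph{Invariants of colored links}, J. Knot Theory Ramifications 1 (1992), 161--184.

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet, A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, arXiv:1801.00321.

\bibitem[Bi]{Bi} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

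\bibitem[BGPR]{BGPR} C. Blanchet, N. Geer, B. Patureau-Mirand, N. Reshetikhin, \emph{Holonomy braidings, biquandles and quantum invariants of links with $SL_2(\C)$ flat connections}, Selecta Math. (N.S.) 26 (2020), Paper 19; arXiv:1806.02787.

\bibitem[DFK]{DFK} N. Druivenga, C. Frohman, S. Kumar, \emph{Tangle functors from semicyclic representations}, J. Knot Theory Ramifications 26 (2017), 1750065; arXiv:1607.02070.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{Ambidextrous objects and trace functions for nonsemisimple categories}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[GP]{GP} N. Geer, B. Patureau-Mirand, \emph{$G$-links invariants, Markov traces and the semi-cyclic $U_q\slt$-modules}, arXiv:1303.4935. Numbering refers to the arXiv version.

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified quantum dimensions and re-normalized link invariants}, Compos. Math. 145 (2009), 196--212.

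\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand, A. Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. 4 (2013).

\bibitem[GS]{GS} C. G\'omez, G. Sierra, \emph{A new solution to the star-triangle equation based on $U_q(sl(2))$ at roots of unit}, arXiv:hep-th/9108017.

\bibitem[Ha]{Ha} N.-P. Ha, \emph{Modified trace from pivotal Hopf $G$-coalgebra}, arXiv:1804.02416.

\bibitem[Hi]{Hi} D. G. Higman, \emph{Modules with a group of operators}, Duke Math. J. 21 (1954), 369--376.

\bibitem[KR]{KR} R. Kashaev, N. Reshetikhin, \emph{Invariants of tangles with flat connections in their complements}, Proc. Sympos. Pure Math. 73 (2005), 151--172.

\bibitem[McP]{McP} C. McPhail-Snyder, \emph{A quantization of the $SL_2(\C)$ Chern-Simons invariant of tangle exteriors}, arXiv:2509.02365.

\bibitem[MR]{MR} C. McPhail-Snyder, N. Reshetikhin, \emph{The holonomy braiding for $\mathcal U_\xi(\mathfrak{sl}_2)$ in terms of geometric quantum dilogarithms}, arXiv:2509.02354.

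\bibitem[Mu]{Mu} J. Murakami, \emph{A state model for the multi-variable Alexander polynomial}, Pacific J. Math. 157 (1993), no. 1.

\bibitem[RT]{RT} N. Reshetikhin, V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.

\bibitem[Ti]{Ti} P. Tingley, \emph{A formula for the $R$-matrix using a system of weight preserving endomorphisms}, arXiv:0711.4853.

\end{thebibliography}

\end{document}
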